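\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=28mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\NN{\mathbb{N}}\def\ZZ{\mathbb{Z}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}
\def\OO{\mathbb{O}}
\def\cO{\mathcal{O}}\def\cH{\mathcal{H}}\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}\def\cJ{\mathcal{J}}\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}
\def\Nd{\mathcal{N}}\def\K{\mathfrak{K}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ppg}{prop}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diam}{diam}
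\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Actions without controlled distortion]{The equivariant coarse Baum-Connes conjecture for actions without controlled distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Zhang proved the equivariant coarse Baum-Connes conjecture for actions of a-T-menable groups which have controlled distortion and a coarsely embeddable quotient. We prove it for every proper isometric action of an a-T-menable group on a bounded geometry space containing no expander. In particular, a coarse embedding of the space into Hilbert space suffices, with no equivariance and no condition on the quotient. A coarse embedding of the quotient alone suffices for solvable groups and for a-T-menable hyperbolic groups, but we give a counterexample for a locally finite group. When the distortion is controlled, we also replace a-T-menability by the Baum-Connes conjecture with coefficients.
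\end{abstract}

\maketitle
\parskip 4pt

\section{Introduction}

An elliptic operator on a complete manifold which commutes with a proper group action has a higher index in the $K$-theory of an equivariant Roe algebra. Roe \cite{Roe96} proposed a topological formula for this $K$-theory. Let a countable discrete group $\Gamma$ act properly and isometrically on a discrete metric space $X$ with bounded geometry; we call such an $X$ a \emph{$\Gamma$-space}. The \emph{equivariant coarse Baum-Connes conjecture} predicts that the index map
\[
\Ind^\Gamma:\lim_{r\to\infty}K_*^\Gamma(P_r(X))\longrightarrow K_*(C^*(X)^\Gamma)
\]
is bijective, where $P_r(X)$ is the Rips complex. For $X=\Gamma$ this is the Baum-Connes conjecture, which Higson and Kasparov \cite{HK01} proved for a-T-menable groups. For trivial $\Gamma$ it is the coarse Baum-Connes conjecture, which Yu \cite{Yu00} proved for spaces that embed coarsely into Hilbert space.

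The known combinations of these two theorems ask the action to be compatible with the geometry. Fu and Wang \cite{FW16} require an \emph{equivariant} coarse embedding of $X$. Deng, Fu and Wang \cite{DFW21} treat amenable groups when $X/\Gamma$ is coarsely embeddable and the orbits are equivariantly and uniformly coarsely equivalent. Fu and Zhang \cite[Theorem 1.1]{FZ22} extended this to a-T-menable groups. They assume that $X/\Gamma$ is coarsely embeddable and that the action has \emph{controlled distortion}: the orbit maps at the points of some fundamental domain are coarse equivalences with common control functions. Under weaker assumptions the known conclusion is injectivity. Fu, Wang and Yu \cite{FWY20} obtain it for actions of bounded distortion with $\Gamma$ and $X/\Gamma$ coarsely embeddable, and Guo \cite{Guo26} recently obtained it for free actions on coarsely embeddable spaces.

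We show that for a-T-menable groups no compatibility is needed. Say that $X$ \emph{contains an expander} if the graphs of some expander sequence admit injective, uniformly Lipschitz maps to $X$ (Definition \ref{defn:expander}). Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a countable a-T-menable group and $X$ a $\Gamma$-space. If $X$ contains no expander, then $\Ind^\Gamma$ is an isomorphism for $*=0,1$.
\end{thm}

The hypothesis on $X$ does not mention the action, and the stabilisers may have unbounded orders. The theorem is new already for coarsely embeddable spaces.

\begin{cor}\label{cor:ce}
Let $\Gamma$ be a-T-menable and $X$ a $\Gamma$-space. Then $\Ind^\Gamma$ is an isomorphism in each of the following cases:
\begin{enumerate}
\item $X$ embeds coarsely into Hilbert space;
\item $X/\Gamma$ embeds coarsely into Hilbert space, and the orbits do so with common control functions.
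\end{enumerate}
None of the embeddings has to be equivariant.
\end{cor}

Case (1) contains the theorem of \cite{FW16}, and for a-T-menable groups it upgrades the injectivity in \cite{Guo26} to bijectivity. Case (2) contains the theorems of \cite{DFW21} and \cite{FZ22}, because an a-T-menable group is coarsely embeddable. It also applies to the translation action of an a-T-menable normal subgroup $N$ on a countable group $G$ whenever $G/N$ is coarsely embeddable, since all orbits are then isometric to $N$. This includes the extension with abelian kernel of Arzhantseva and Tessera \cite{AT19}, which is not coarsely embeddable, and whose failure of bounded distortion is noted in \cite[Section 2.2]{FZ22}.

One would like simply to delete controlled distortion from the theorem of Fu and Zhang. This is impossible, even if bounded distortion is retained.

\begin{thm}\label{thm:counter}
There are a countable locally finite group $\Gamma$ and a free $\Gamma$-space $X$ with bounded distortion such that $X/\Gamma$ is isometric to $\{n^2:n\geq1\}\subseteq\RR$ and $\Ind^\Gamma$ is not surjective.
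\end{thm}

For many groups, however, the hypothesis can be deleted.

\begin{cor}\label{cor:groups}
Let $\Gamma$ be an a-T-menable group with a finite subnormal series in which every factor is abelian or embeds in a hyperbolic group. Then $\Ind^\Gamma$ is an isomorphism for every $\Gamma$-space $X$ such that $X/\Gamma$ contains no expander.
\end{cor}

This covers virtually solvable groups, free groups, cocompact lattices in $SO(n,1)$ and $SU(n,1)$, and finite products of these. If instead we keep controlled distortion, then both of the other hypotheses in \cite{FZ22} can be weakened.

\begin{thm}\label{thm:bcc}
Suppose that $\Gamma$ satisfies the Baum-Connes conjecture with coefficients. If $X$ is a $\Gamma$-space with controlled distortion and $X/\Gamma$ contains no expander, then $\Ind^\Gamma$ is an isomorphism for $*=0,1$.
\end{thm}

By Lafforgue's theorem \cite{Laf12}, this applies to all hyperbolic groups, including those with property (T). We do not know whether Theorem \ref{thm:main} holds for all the groups in Theorem \ref{thm:bcc}. For trivial $\Gamma$ both theorems concern the ordinary coarse Baum-Connes conjecture; compare the work of Deng and Guo \cite{DG24} on coarse fibrations with embeddable base and fibre. Our subject is the equivariant problem, and the proofs do not assume that special case.

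The proof in \cite{FZ22} applies Bott periodicity in the direction of the quotient, and then runs the Higson-Kasparov argument uniformly over the orbits. That last step needs controlled distortion. We use the group first. The obstruction to the conjecture, with coefficients in a $\Gamma$-$C^*$-algebra, is a functor on $KK^\Gamma$ for \emph{every} $\Gamma$-space. So the Higson-Kasparov theorem reduces us to proper coefficients, with no uniformity to check. This observation is close in spirit to the controlled Kasparov transformations of \cite{OY15} and to the stacking argument of \cite[Chapter 12]{WY20}. Once $X$ is cut into annuli, a class with proper coefficients involves only finitely many points of $X$ over each point of a proper space. We place these points in the fibre of an equivariant vector bundle. The absence of expanders gives a Riemannian metric on the fibres for which the Bott elements centred at these points vary slowly and have separated supports. Slowly varying Bott elements go back to \cite{CGM93,Yu00}, and the argument ends with Yu's cutting and pasting for twisted algebras.

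Section \ref{sec:pre} contains the geometric lemmas and the results that we quote. Section \ref{sec:red} carries out the reduction. Sections \ref{sec:twisted} and \ref{sec:bott} treat the twisted algebras and the Bott maps. The positive results are deduced in Section \ref{sec:proofs}, and Theorem \ref{thm:counter} is proved in Section \ref{sec:counter}. The appendix supplies the group theory for Corollary \ref{cor:groups}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notions from coarse geometry}

We write $B(x,r)$ for closed balls and $\Nd_r(F)$ for closed neighbourhoods. Bounded geometry means that $N_r:=\sup_x|B(x,r)|$ is finite for all $r$. If $X$ is a $\Gamma$-space, then $X/\Gamma$ has bounded geometry in the quotient metric.

A \emph{fundamental domain} is a set $\cD\subseteq X$ meeting each orbit once. The action has \emph{controlled distortion} if and only if some $\cD$ satisfies:
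\begin{enumerate}
\item[(D1)] $\sup_{x\in\cD}d(x,\gamma x)<\infty$ for every $\gamma\in\Gamma$;
\item[(D2)] for every $R$, only finitely many $\gamma$ satisfy $\inf_{x\in\cD}d(x,\gamma x)\leq R$.
\end{enumerate}
It has \emph{bounded distortion} if some $\cD$ satisfies (D1).

\begin{defn}\label{defn:expander}
An \emph{expander} in $X$ is a sequence of finite sets $A_n\subseteq X$ with $|A_n|\to\infty$ for which there are $R,h>0$ such that
\[
|(\Nd_R(D)\cap A_n)\setminus D|\geq h|D|\quad\text{whenever } D\subseteq A_n,\ |D|\leq|A_n|/2.
\]
A family $\cF$ of subsets of $X$ \emph{contains an expander} if there is an expander each of whose terms lies in a member of $\cF$. For $\cF=\{X\}$ we say that $X$ contains an expander.
\end{defn}

By the Poincar\'e inequality for expanders, a family which embeds coarsely into Hilbert space with common control functions contains no expander. Neighbourhoods in an expander grow exponentially until they fill half of $A_n$. This gives the following concentration property.
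\begin{enumerate}
\item[(C)] For every $c>0$ there is an $L$ such that, for all $n$, any two subsets of $A_n$ with at least $c|A_n|$ points each are at distance at most $L$.
\end{enumerate}

\subsection{Spaces without expanders}

The first lemma is a weighted form of the familiar relation between expanders and small separators; compare \cite{Hum17}.

\begin{lem}\label{lem:sep}
Suppose that $\cF$ contains no expander, and let $L>0$. There is a $\delta>0$ with the following property. If $\nu$ is a probability measure on a finite subset of a member of $\cF$, and $\nu(x)\leq\delta$ for all $x$, then there are $A,B\subseteq\supp\nu$ with $d(A,B)>L$ and $\nu(A),\nu(B)\geq1/4$.
\end{lem}

\begin{proof}
Put $K=16N_L$, $M=K^{15}$ and $h=1/(16M)$. Since there is no expander, there is an $m\geq 1$ such that every finite subset $C$ of a member of $\cF$ with $|C|>m$ has a subset $D$ satisfying
\begin{equation}\label{eq:cut}
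|D|\leq|C|/2,\qquad|\partial D|<h|D|,\qquad\text{where }\partial D=(\Nd_L(D)\cap C)\setminus D.
\end{equation}
Let $\delta=1/(4m)$.

Discard from $\supp\nu$ every $x$ such that $\nu(y)>K\nu(x)$ for some $y\in B(x,L)$. This removes mass at most $N_L/K=1/16$. For remaining points at distance at most $L$, the levels $\lfloor\log_K\nu(x)\rfloor$ differ by at most one. Discard also the lightest residue class of levels modulo $16$. The remaining set $B_0$ has mass at least $7/8$, and $\nu$ varies by a factor of at most $M$ on each of its $L$-connected subsets.

Start with $A=\emptyset$ and $B=B_0$. While $\nu(A)<1/4$, choose an $L$-connected component $C$ of $B$. If $\nu(C)\leq1/4$, move $C$ from $B$ to $A$. Otherwise $|C|>m$, and we take $D$ as in \eqref{eq:cut}. The set $D'=C\setminus(D\cup\partial D)$ has at least $|D|/2$ points. Discard $\partial D$, and move the lighter of $D$ and $D'$ to $A$.

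The mass discarded in a step is at most $2hM=1/8$ times the mass moved. Hence at all times $\nu(A)+\nu(B)\geq3/4$, and clearly $d(A,B)>L$. The process therefore stops with $\nu(A)\geq1/4$. The last set moved and the final $B$ have total mass at least $1/2$, and the former has mass at most $\max\{1/4,\nu(B)\}$. Thus $\nu(B)\geq1/4$.
\end{proof}

The next proposition is our substitute for a coarse embedding. For functions $\mu,v$ on a finite set, write $\mu(v)=\sum_x\mu(x)v(x)$.

\begin{prop}\label{prop:centre}
Suppose that $X$ contains no expander, and let $\varepsilon>0$. There is an $S$ with the following property. For every finite $F\subseteq X$ and every $\mu:F\to\CC$ with $\mu(1)=1$, there is an $\varepsilon$-Lipschitz function $v:F\to\CC$ such that
\[
\mu(v)=0\quad\text{and}\quad\diam\{x\in F:|v(x)|\leq2\}\leq S.
\]
\end{prop}

\begin{proof}
Take $\delta$ from Lemma \ref{lem:sep} for $L=10\pi/\varepsilon$, and put $S=10/(\delta\varepsilon)$. We first claim that for each probability measure $\nu$ on $F$ there is an $\varepsilon$-Lipschitz $u$ with
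\begin{equation}\label{eq:prob}
\diam\{x\in F:|u(x)-\nu(u)|\leq4\}\leq S.
\end{equation}
If $\nu(x_0)>\delta$ for some $x_0$, let $u(x)=\min\{5/\delta,\varepsilon d(x,x_0)\}$. Then $u(x)-\nu(u)\geq5$ whenever $d(x,x_0)\geq S/2$. Otherwise take $A,B$ from Lemma \ref{lem:sep}, and let
\[
u(x)=10\exp\big(\pi i\min\{1,d(x,A)/L\}\big).
\]
As $u=10$ on $A$ and $u=-10$ on $B$, we have $|\nu(u)|\leq5$, and the set in \eqref{eq:prob} is empty. This proves the claim.

Now consider $\mu$. If some $\varepsilon$-Lipschitz $u$ satisfies $\re(\mu(u)-u(x))>2$ for all $x\in F$, take $v=u-\mu(u)$. If not, then
\[
\sup_u\min_\nu\re(\mu(u)-\nu(u))\leq2,
\]
where $u$ runs over the convex set of $\varepsilon$-Lipschitz functions and $\nu$ over the compact simplex of probability measures on $F$. By the minimax theorem, a single $\nu$ satisfies $\re(\mu(u)-\nu(u))\leq2$ for all such $u$. Multiplying $u$ by scalars of modulus one gives $|\mu(u)-\nu(u)|\leq2$. Choose $u$ as in \eqref{eq:prob} for this $\nu$, and take $v=u-\mu(u)$.
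\end{proof}

\subsection{Comparing the geometric hypotheses}

\begin{lem}\label{lem:fibre}
\begin{enumerate}
\item If $(A_n)$ is an expander and $C_n\subseteq A_n$ satisfy $\inf_n|C_n|/|A_n|>0$, then the family $\{C_n\}$ contains an expander.
\item If a $\Gamma$-space $X$ contains an expander and $X/\Gamma$ does not, then the family of orbits contains an expander.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise Lemma \ref{lem:sep}, applied to the uniform measure on $C_n$ for large $n$, contradicts (C).

(2) Let $(A_n)$ be an expander in $X$, and push the uniform measure on $A_n$ forward to a measure $\nu_n$ on $X/\Gamma$. By (C), there is an $L$ such that sets of $\nu_n$-measure at least $1/4$ are always within distance $L$. By Lemma \ref{lem:sep}, each $\nu_n$ has an atom of mass greater than a fixed $\delta>0$. Apply (1) to the intersections of the $A_n$ with the corresponding orbits.
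\end{proof}

The following is proved in Appendix \ref{sec:app}.

\begin{prop}\label{prop:groups}
Suppose that $\Gamma$ has a finite subnormal series in which every factor is abelian or embeds in a hyperbolic group. If a $\Gamma$-space $X$ contains an expander, then so does $X/\Gamma$.
\end{prop}

\subsection{Equivariant Roe and localisation algebras}\label{ssec:roe}

We regard $P_r(X)$ as the set of probability measures on $X$ whose support has diameter at most $r$. It is metrised as in \cite[Section 7.2]{WY20}. Thus $X\to P_r(X)$ is a coarse equivalence, and the metric is uniformly equivalent to the $\ell^1$-metric.

Fix an \emph{admissible} (that is, ample, covariant and locally free) module over $P_r(X)$. The Roe algebra $C^*(P_r(X))^\Gamma$ is the closure of the invariant, locally compact operators of finite propagation. The localisation algebra $C_L^*(P_r(X))^\Gamma$ is the closure of the bounded, uniformly continuous functions from $[0,\infty)$ to the Roe algebra whose propagation tends to zero. Evaluation at zero is a surjection $\ev$ from the second algebra to the first, and $\Ind^\Gamma$ identifies with
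\[
\ev_*:\lim_{r\to\infty}K_*(C_L^*(P_r(X))^\Gamma)\longrightarrow\lim_{r\to\infty}K_*(C^*(P_r(X))^\Gamma).
\]
See \cite{Yu97}, \cite[Chapters 6 and 7]{WY20} and \cite[Section 2]{FZ22}.

\subsection{Results from equivariant $KK$-theory}\label{ssec:kk}

Tensor products are minimal. If $A$ is a $C_0(M)$-algebra and $U\subseteq M$ is open, then $A(U)$ is the ideal $C_0(U)A$. A $\Gamma$-$C^*$-algebra is \emph{proper} if it is equivariantly a $C_0(M)$-algebra, for some second countable locally compact space $M$ on which $\Gamma$ acts properly. We use five known results.

\noindent\textbf{(K1)} \cite{HK01} If $\Gamma$ is a-T-menable, then $\CC$ is a retract in $KK^\Gamma$ of a separable proper $\Gamma$-$C^*$-algebra. This is our only use of a-T-menability in Theorem \ref{thm:main}.

\noindent\textbf{(K2)} Call a functor from separable $\Gamma$-$C^*$-algebras to abelian groups \emph{stable} if it inverts $A\otimes\K(H_1)\to A\otimes\K(H_2)$ for all separable unitary representations $0\neq H_1\subseteq H_2$. A stable, split exact functor $F$ is homotopy invariant, by Higson's theorem \cite[Theorem 3.2.2]{Hig88} applied to $D\mapsto F(A\otimes D)$. It therefore factors through an additive functor on $KK^\Gamma$ \cite[Theorem 6.6]{Mey00}.

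\noindent\textbf{(K3)} \cite{CEO04}, \cite[Section 9]{MN06} If $\Gamma$ satisfies the Baum-Connes conjecture with coefficients, and $K_*(D\rtimes H)=0$ for all finite $H\leq\Gamma$, then $K_*(D\rtimes_r\Gamma)=0$. Here $D$ need not be separable. Indeed, by repeatedly killing countably many classes, one enlarges any separable invariant subalgebra to one that satisfies the same hypothesis.

\noindent\textbf{(K4)} \cite[Section 2]{LO01} A finite proper $\Gamma$-CW complex carries a complex $\Gamma$-vector bundle of finite rank whose fibres are non-zero multiples of the regular representations of the stabilisers. By pulling back, the same holds for every locally compact space with a proper cocompact action, since a cut-off function maps it equivariantly to a Rips complex of $\Gamma$.

For the last result, let $W$ be a second countable locally compact space with a $\Gamma$-action. Let $E\to W$ be a Hermitian $\Gamma$-vector bundle of finite, locally constant rank, and $E^+$ its fibrewise one-point compactification. Let $\omega$ be the grading of the exterior algebra $\Lambda E$. For $e\in E_w$, let $c(e)$ be exterior multiplication by $e$ plus its adjoint. Define a projection $q(e)$ on $\Lambda E_w$ by
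\[
2q(e)-1=\cos(\pi|e|)\,\omega+\frac{\sin(\pi|e|)}{|e|}\,c(e)\quad\text{for }|e|\leq1,
\]
and by $q(e)=q_\infty:=(1-\omega)/2$ for $|e|\geq1$. The map $(t,e)\mapsto t\omega+c(e)$ is isometric, and the exponential map of the unit sphere is $1$-Lipschitz. So, whatever the rank,
\begin{equation}\label{eq:lip}
\|q(e)-q(e')\|\leq2|e-e'|.
\end{equation}
For a separable $\Gamma$-$C_0(W)$-algebra $A$, put $A_E=A\otimes_{C_0(W)}C_0(E^+,\End\Lambda E)$. Define homomorphisms $\beta,\beta_\infty:A\to A_E$ by $\beta(a)=a\otimes q$ and $\beta_\infty(a)=a\otimes q_\infty$.

\noindent\textbf{(K5)} The class $[\beta]-[\beta_\infty]\in KK^\Gamma(A,A_E)$ has a left inverse. It is the Thom isomorphism from $A$ to the ideal $A_E(E)$ (\cite[Section 5]{Kas81}; see also \cite{LG99}), followed by the inclusion of this ideal into the split extension $A_E$. If the rank is not constant, one takes the direct sum over its values.

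\section{Reduction}\label{sec:red}

We prove Theorems \ref{thm:main} and \ref{thm:bcc} together. From here to Section \ref{sec:bott}, we work in one of two settings:
\begin{enumerate}
\item[(I)] $\bar X=X$, and $\Gamma$ is a-T-menable;
\item[(II)] $\bar X=X/\Gamma$, the action has controlled distortion, and $\Gamma$ satisfies the Baum-Connes conjecture with coefficients.
\end{enumerate}
A bar denotes the image in $\bar X$ of a point or a subset of $X$. This section reduces both theorems to the vanishing of certain $K_1$-classes. The hypotheses in (I) and (II) play no role before Definition \ref{defn:datum}.

\subsection{Obstruction algebras}

Let $Z$ be the set of finitely supported probability measures on $X$ with rational values. Put
\[
\cH_0=\ell^2(\Gamma)\otimes\ell^2(\NN),\qquad\cH=\ell^2(Z)\otimes\cH_0,
\]
with the diagonal action of $\Gamma$. For $F\subseteq X$, let $\chi_F$ be the projection of $\cH$ given by the measures supported in $F$. For an operator $T$ on $\cH$, or on a Hilbert module $\cH\otimes A$, let $\ppg(T)\leq2$ be the supremum of $\|z-z'\|_1$ over its non-zero $(z,z')$-entries. Let $\cC$ be the $C^*$-algebra of bounded, uniformly continuous functions $[0,\infty)\to\K(\cH)$ that vanish at $0$.

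\begin{defn}\label{defn:O}
Let $Y\subseteq X$ be invariant and $A$ a $\Gamma$-$C^*$-algebra. Let $\OO(Y;A)$ be the $*$-algebra of matrices $T=(T_{xy})_{x,y\in Y}$ over $\cC\otimes A$ such that:
\begin{enumerate}
\item $T_{\gamma x,\gamma y}=\gamma(T_{xy})$ for all $\gamma\in\Gamma$;
\item for some $r$, we have $T_{xy}=\chi_{B(x,r)}T_{xy}\chi_{B(y,r)}$ for all $x,y$, and $T_{xy}=0$ if $d(x,y)>r$;
\item the functions $t\mapsto T_{xy}(t)$ are uniformly bounded and uniformly equicontinuous;
\item $\sup_{x,y}\ppg(T_{xy}(t))\to0$ as $t\to\infty$.
\end{enumerate}
The \emph{obstruction algebra} $\cO(Y;A)$ is its completion for the norm $\sup_t\|T(t)\|$, where $T(t)$ acts on $\ell^2(Y)\otimes\cH\otimes A$.
\end{defn}

With $r$ as in (2), the Schur test gives
\begin{equation}\label{eq:schur}
\sup_{x,y}\|T_{xy}\|\leq\|T\|\leq N_r\sup_{x,y}\|T_{xy}\|.
\end{equation}

\begin{lem}\label{lem:obstruction}
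If $K_*(\cO(X;\CC))=0$, then $\Ind^\Gamma$ is an isomorphism.
\end{lem}

\begin{proof}
Let $\Omega_r$ be the set of $(x,z)\in X\times Z$ with $z\in P_r(X)$ and $\supp z\subseteq B(x,r)$. The second coordinate makes $\ell^2(\Omega_r)\otimes\cH_0$ an admissible $P_r(X)$-module, and these modules increase with $r$. Let $I_r$ be the kernel of $\ev$ for this module. The functions of bounded propagation which tends to zero are dense in $I_r$, by piecewise linear approximation on compact time intervals. Written as an $X$-by-$X$ matrix, such a function lies in $\OO(X;\CC)$. Conversely, every element of $\OO(X;\CC)$ is such a function for large $r$. Thus $\cO(X;\CC)=\overline{\bigcup_rI_r}$, and the lemma follows from the six-term sequence and Section \ref{ssec:roe}.
\end{proof}

\begin{rem}\label{rem:isom}
(a) Let $D$ be a $C^*$-subalgebra of a unital $C^*$-algebra, and $V$ an isometry in the larger algebra with $VD\subseteq D$. Then $\Ad V$ induces the identity on $K_*(D)$. Indeed, conjugation by the column $(\cos\theta,\,V\sin\theta)^{T}$ is a homotopy of homomorphisms $D\to M_2(D)$.

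(b) Let $H\neq0$ be a separable unitary representation of $\Gamma$. Fell absorption gives an equivariant unitary $\cH_0\otimes H\to\cH_0$, and hence a homomorphism $j:\cO(Y;A\otimes\K(H))\to\cO(Y;A)$. An equivariant family of unit vectors $v_x\in H$ gives a homomorphism $T\mapsto(T_{xy}\otimes v_xv_y^*)$ in the other direction. The latter is injective on $K$-theory, because its composite with $j$ has the form in (a).
\end{rem}

\begin{prop}\label{prop:KK}
For every invariant $Y\subseteq X$, the functor $A\mapsto K_*(\cO(Y;A))$ on separable $\Gamma$-$C^*$-algebras is homotopy invariant and factors through $KK^\Gamma$. Moreover,
\[
K_0(\cO(Y;A))\cong K_1(\cO(Y;C_0(0,1)\otimes A)).
\]
\end{prop}

\begin{proof}
An equivariant completely bounded map of coefficients acts entrywise, and induces a bounded map of obstruction algebras. Let $\phi:A\to A/I$ be a quotient map with an equivariant completely positive contractive section $s$. Then $1-s\phi$ induces a bounded projection of $\cO(Y;A)$ onto $\cO(Y;I)$. Hence
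\[
0\to\cO(Y;I)\to\cO(Y;A)\to\cO(Y;A/I)\to0
\]
is exact. In particular, the functor is split exact.

For stability, let $0\neq H_1\subseteq H_2$, and put $D_k=\cO(Y;A\otimes\K(H_k))$. For one point $x$ in each orbit, choose a non-zero finite-dimensional subspace $H_x\subseteq H_1$ invariant under the finite stabiliser $\Gamma_x$. Choose also a $\Gamma_x$-equivariant isometry $V_x:\cH_0\otimes H_2\to\cH_0\otimes H_x$; it exists because the target is an infinite multiple of the regular representation. Translate these choices along the orbits, and let $V$ be the diagonal matrix $(1_{\ell^2(Z)}\otimes V_x)_x$. As $H_x$ is finite-dimensional, left multiplication by $1\otimes V_x$ preserves $\cC\otimes\K(H_k)$ for $k=1,2$; this is checked on tensors whose second factor has finite rank. So $VD_k\subseteq D_k$ and $VD_2V^*\subseteq D_1$. By Remark \ref{rem:isom}(a), $\Ad V:D_2\to D_1$ is inverse on $K$-theory to the inclusion.

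The first assertion now follows from (K2). For the second, apply the exact sequence above to the cone extension of $A$, and use homotopy invariance.
\end{proof}

\subsection{Reduction to locally finite data}

\begin{defn}\label{defn:datum}
A \emph{locally finite datum} consists of:
\begin{enumerate}
\item a set $Y=\bigsqcup_{n}Y_n\subseteq X$, where each $Y_n$ is a finite union of orbits;
\item a second countable locally compact space $W=\bigsqcup_nW_n$, where $\Gamma$ acts properly and cocompactly on each $W_n$ in setting (I), and each $W_n$ is a fixed point in setting (II);
\item an equivariant family of functions $f_u\in C_c(W,[0,1])$, $u\in\bar Y$, with $\supp f_u\subseteq W_n$ for $u\in\bar Y_n$;
\item a separable $\Gamma$-$C_0(W)$-algebra $A$ and an element $a\in\OO(Y;A)$ such that $1+a$ is invertible in the unitisation of $\cO(Y;A)$, and
\[
a_{xy}\in\cC\otimes A(\{f_{\bar x}f_{\bar y}>0\})\quad\text{for all }x,y\in Y.
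\]
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:reduction}
Suppose that $[1+a]=0$ in $K_1(\cO(Y;A))$ for every locally finite datum. Then $K_*(\cO(X;\CC))=0$.
\end{prop}

\begin{proof}
Call a separable $\Gamma$-$C^*$-algebra \emph{allowed} if it is proper, in setting (I), and without restriction in setting (II). By (K1) and Proposition \ref{prop:KK}, it suffices to prove $K_*(\cO(X;A))=0$ for allowed $A$.

We first cut $X$ into annuli, as in \cite[Chapter 12]{WY20} and \cite[Section 3]{FZ22}. Call an invariant set \emph{sparse} if, for every $r$, it can be partitioned into finite unions of orbits at mutual distance greater than $r$. Fix $x_0\in X$. Let $X'$ be the set of $x$ for which the integer part of $d(x,\Gamma x_0)^{1/2}$ is even, and let $X''$ be its complement. All the sets $\Nd_s(X')$ and $\Nd_s(X'')$ are sparse. The ideals
\[
\overline{\textstyle\bigcup_s\cO(\Nd_s(X');A)}\quad\text{and}\quad\overline{\textstyle\bigcup_s\cO(\Nd_s(X'');A)}
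\]
have sum $\cO(X;A)$. Their intersection equals their product, which is the closure of $\bigcup_s\cO(\Nd_s(X')\cap\Nd_s(X'');A)$. By the Mayer-Vietoris sequence, it suffices to show that $K_*(\cO(Y;A))=0$ for sparse $Y$. Allowed algebras are closed under suspension and passage to matrices. By Proposition \ref{prop:KK}, we therefore need only consider a class $[1+a]\in K_1(\cO(Y;A))$ with $a\in\OO(Y;A)$.

In setting (I), let $A$ be proper over $M$. Each row and column of $a$ has finitely many non-zero entries, and they lie in $\cC\otimes A$. Given $\eta>0$, we can thus find $f_x\in C_c(M,[0,1])$ which acts as the identity, up to $\eta$, on each entry of row $x$ and column $x$. Averaging over $\Gamma_x$ and translating makes this family equivariant. For small $\eta$, \eqref{eq:schur} shows that replacing $a_{xy}$ by $f_xf_ya_{xy}$ does not change $[1+a]$. We make this replacement. In setting (II), let $M$ be a point and $f_u=1$.

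Since $Y$ is sparse, $a$ is block diagonal for a partition $Y=\bigsqcup_nY_n$ into finite unions of orbits. Put
\[
W_n=\bigcup_{u\in\bar Y_n}\supp f_u,\qquad A_n=A\Big(\bigcup_{u\in\bar Y_n}\{f_u>0\}\Big),\qquad A'=\bigoplus_nA_n.
\]
Then $A'$ is a $C_0(\bigsqcup_nW_n)$-algebra. Placing the $n$-th block of $a$ in the $n$-th summand defines $a'\in\OO(Y;A')$. The diagonal embedding $A'\to A\otimes\K(\ell^2(\NN))$ sends $a'$ to $(a_{xy}\otimes v_xv_y^*)$, where $v_x=\delta_n$ for $x\in Y_n$. By spectral permanence, $1+a'$ is invertible, so we have a locally finite datum. Hence $[1+a']=0$, and Remark \ref{rem:isom}(b) gives $[1+a]=0$.
\end{proof}

\section{Equivariant twisted algebras}\label{sec:twisted}

Let $Y\subseteq X$ be invariant, and let $B$ be a $\Gamma$-$C_0(M)$-algebra for a locally compact space $M$. Let $(\varphi_u)_{u\in\bar X}$ be an equivariant family of continuous functions $M\to[0,1]$ such that, for some $S$,
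\begin{equation}\label{eq:disjoint}
\varphi_u\varphi_{u'}=0\quad\text{whenever }d(u,u')>S.
\end{equation}
Put $U(x,r)=\bigcup_{u\in B(\bar x,r)}\{\varphi_u>0\}$. The \emph{twisted algebra} $\cJ$ is the closure of the set of $T\in\OO(Y;B)$ for which there is an $r$ with
\[
T_{xy}\in\cC\otimes B(U(x,r))\quad\text{for all }x,y\in Y.
\]
It is an ideal of $\cO(Y;B)$. This section proves the following.

\begin{prop}\label{prop:twisted}
In both settings, $K_*(\cJ)=0$.
\end{prop}

The method is that of \cite[Section 6]{Yu00}. In setting (I) the statement is akin to the coarse Green-Julg theorem of Wang and Zhang \cite{WZ26}, which assumes stabilisers of bounded order.

We begin with the pieces into which $\cJ$ will be cut. Let $I$ be a $\Gamma$-set, with trivial action in setting (II). Let $(\sigma_i)_{i\in I}$ be an equivariant family of non-empty subsets of $\bar X$ of uniformly bounded diameter, with each point lying in finitely many of them. Let $\bigoplus_iB_i$ be a $\Gamma$-$C^*$-algebra with $\gamma B_i=B_{\gamma i}$. The associated \emph{local algebra} $\cL$ is the closure of the set of $T=(T^i)_i\in\OO(Y;\bigoplus_iB_i)$ for which there is an $r$ with
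\[
T^i_{xy}=0\quad\text{whenever }d(\bar x,\sigma_i)>r.
\]

\begin{lem}\label{lem:swindle}
If $\bar X=X$, then $K_*(\cL)=0$. This needs no hypothesis on $\Gamma$, and it remains true if $\Gamma$ is replaced by a subgroup while $\cH$ is kept.
\end{lem}

\begin{proof}
We use a version of Yu's Eilenberg swindle \cite{Yu97}. Fix $r$ and put $F_i=\Nd_r(\sigma_i)$. By continuity of $K$-theory, it suffices to treat the subalgebra $\cL_r$ in which $T^i$ is an $F_i$-by-$F_i$ matrix with entries supported on $\chi_{F_i}\cH$.

Let $z_i$ be the uniform measure on $\sigma_i$. For integers $k,m\geq0$, put
\[
\lambda_{k,m}=\max\Big\{0,1-\frac{k}{m+1}\Big\},\qquad h^i_{k,m}(z)=\lambda_{k,m}z+(1-\lambda_{k,m})z_i.
\]
Increasing $k$ or $m$ by one changes $\lambda_{k,m}$ by at most $1/(m+1)$. Fix an equivariant unitary $\Theta:\ell^2(\ZZ_{\geq0}^2)\otimes\cH\to\cH_0$. The formula
\[
V^i_{k,m}(\delta_z\otimes\xi)=\delta_{h^i_{k,m}(z)}\otimes\Theta(\delta_{(k,m)}\otimes\delta_z\otimes\xi)
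\]
defines isometries of $\chi_{F_i}\cH$. They depend equivariantly on $i$, and their ranges are orthogonal for distinct $(k,m)$. For $t\in[m,m+1]$, put
\[
V^i_k(t)=\cos\big(\tfrac\pi2(t-m)\big)V^i_{k,m}+\sin\big(\tfrac\pi2(t-m)\big)V^i_{k,m+1}.
\]
The row $(V_k^i(t))_{k\geq0}$ is an isometry, and it is $\frac\pi2$-Lipschitz in $t$.

Extend functions by zero to negative times. For $s\in[0,1]$, define
\[
\Phi_s(T)^i_{xy}(t)=\sum_{k\geq0}V^i_k(t)\,T^i_{xy}(t-k-s)\,V^i_k(t)^*.
\]
The sum is finite for each $t$. On entries, $\Phi_s$ is an endomorphism of $\chi_{F_i}\cC\chi_{F_i}$ tensored with the identity of $B_i$. It preserves conditions (1)--(3) of Definition \ref{defn:O}. For (4), let $\rho(t)=\sup_{x,y}\ppg(T_{xy}(t))$. At time $t\in[m,m+1]$, the $k$-th term has propagation at most
\[
\lambda_{k,m}\,\rho(t-k-s)+4/(m+1).
\]
Given $\eta>0$, choose $t_0$ with $\rho\leq\eta$ on $[t_0,\infty)$. For each $k$, either $\rho(t-k-s)\leq\eta$ or $\lambda_{k,m}\leq(t_0+2)/(m+1)$. As $\rho\leq2$, the bound tends to zero uniformly in $k$. Thus $\Phi_s$ is an endomorphism of $\cL_r$. By condition (3) and \eqref{eq:schur}, $(\Phi_s)$ is a homotopy.

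The partial isometries $R^i(t)=\sum_kV^i_{k+1}(t)V^i_k(t)^*$ are uniformly Lipschitz in $t$, and have propagation at most $4/(m+1)$ on $[m,m+1]$. They define a multiplier $R$ of $\cL_r$, and $R^*R$ acts as the identity on the image of $\Phi_1$. The $V_0^i(t)$ define an isometric multiplier $V_0$. Finally,
\[
\Phi_0=\Ad V_0+\Ad R\circ\Phi_1,
\]
and the two summands have orthogonal images. Hence $(\Phi_0)_*=\mathrm{id}+(\Phi_1)_*$. Since $(\Phi_0)_*=(\Phi_1)_*$, we obtain $K_*(\cL_r)=0$.
\end{proof}

\begin{lem}\label{lem:localII}
In setting \textup{(II)}, $K_*(\cL)=0$.
\end{lem}

\begin{proof}
Choose $x_i\in\cD$ with $\bar x_i\in\sigma_i$. Let $\cM$ be the algebra of Lemma \ref{lem:swindle} for the trivial subgroup, the sets $\{x_i\}\subseteq X$ and the coefficients $B_i$. By (D1), $\Gamma$ acts on $\cM$ by $\gamma(Q)_{xy}=\gamma(Q_{\gamma^{-1}x,\gamma^{-1}y})$. For a finite subgroup $H$, the algebra
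\[
\cM\rtimes H\cong\big(\cM\otimes\K(\ell^2(H))\big)^H
\]
is the local algebra for the group $H$, the sets $Hx_i$ and the coefficients $B_i\otimes\K(\ell^2(H))$. Its $K$-theory vanishes by Lemma \ref{lem:swindle}. By (K3), $K_*(\cM\rtimes_r\Gamma)=0$.

Let $\cL'$ be defined like $\cL$, with coefficients $B_i\otimes\K(\ell^2(\Gamma))$. The regular representation
\[
Qu_\gamma\longmapsto\sum_{g\in\Gamma}g(Q)\otimes\delta_g\delta_{g\gamma}^*
\]
embeds $\cM\rtimes_r\Gamma$ in $\cL'$. Here, for $Q$ in the defining dense subalgebra, each entry of the sum has finitely many terms by properness.

In each orbit in $Y$, choose a point $x$ nearest to $x_i$. Let $\kappa_i(x)=|\Gamma_x|^{-1/2}$ at the chosen points, and $\kappa_i=0$ elsewhere. Then $v^i_x=\sum_g\kappa_i(g^{-1}x)\delta_g$ is an equivariant family of unit vectors. The argument of Remark \ref{rem:isom}(b) shows that
\[
\cL\to\cL',\qquad T\mapsto\big(T^i_{xy}\otimes v^i_x(v^i_y)^*\big)
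\]
is injective on $K$-theory. It remains to see that this map factors through $\cM\rtimes_r\Gamma$.

Let $\kappa$ be the diagonal operator given by the $\kappa_i$, and take $T$ in the defining dense subalgebra of $\cL$. A non-zero $(x,y)$-entry of the $i$-th component of $\kappa T\gamma(\kappa)$ forces $d(x_i,x)$, $d(x,y)$ and $d(y,\gamma x_i)$ to be bounded, independently of $i$ and $\gamma$. Hence $\kappa T\gamma(\kappa)\in\cM$, and by (D2) it is zero for all but finitely many $\gamma$. The finite sum $\sum_\gamma\kappa T\gamma(\kappa)u_\gamma$ has the same image in $\cL'$ as $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twisted}]
For an invariant open set $V\subseteq M$, define the ideal $\cJ(V)$ by replacing $U(x,r)$ with $V\cap U(x,r)$. Since intersections of ideals are products, $\cJ(V)\cap\cJ(V')=\cJ(V\cap V')$.

By \eqref{eq:disjoint}, each point of $U=\bigcup_u\{\varphi_u>0\}$ has a neighbourhood on which at most $N_S$ of the $\varphi_u$ are non-zero. So the $k$-th largest value $\varphi^{(k)}$ of the $\varphi_u$ is continuous on $U$. The functions
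\[
\psi_k=(\varphi^{(k)}-\varphi^{(k+1)})/\varphi^{(1)},\qquad1\leq k\leq N_S,
\]
form an invariant partition of unity on $U$. Put $V_k=\{\psi_k>0\}$. Multiplication by the $\psi_k$ shows that $\cJ=\sum_k\cJ(V_k)$. By finitely many Mayer-Vietoris sequences, it suffices to prove $K_*(\cJ(V))=0$ for invariant open $V\subseteq V_k$.

The set $V_k$ is the disjoint union of the open sets
\[
V_\sigma=\Big\{\min_{u\in\sigma}\varphi_u>\sup_{u\notin\sigma}\varphi_u\Big\},
\]
over the $k$-element sets $\sigma\subseteq\bar X$ of diameter at most $S$ (an empty supremum is $0$). If $V_\sigma$ meets $U(x,r)$, then $d(\bar x,\sigma)\leq r+S$. If $d(\bar x,\sigma)\leq r$, then $V_\sigma\subseteq U(x,r)$. Thus $\cJ(V)$ is the local algebra of these sets $\sigma$, with coefficients $B(V\cap V_\sigma)$. Lemmas \ref{lem:swindle} and \ref{lem:localII} finish the proof.
\end{proof}

\section{The Bott maps}\label{sec:bott}

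In this section we use Bott elements to move the class of a locally finite datum into a twisted algebra. The result is the following.

\begin{prop}\label{prop:bott}
If $\bar X$ contains no expander, then $[1+a]=0$ in $K_1(\cO(Y;A))$ for every locally finite datum.
\end{prop}

Fix a datum, and put $F_w=\{u\in\bar Y:w\in\supp f_u\}$ for $w\in W$. The supports form a locally finite family of closed sets. So $F_w$ is finite, and $F_{w'}\subseteq F_w$ for all $w'$ near $w$.

\begin{lem}\label{lem:bundle}
There are a Hermitian $\Gamma$-vector bundle $E\to W$, of finite rank over each $W_n$, and an equivariant family of compactly supported continuous sections $(s_u)_{u\in\bar Y}$, such that $(s_u(w))_{u\in F_w}$ is linearly independent for every $w$. For $u\in\bar Y_n$, the section $s_u$ is supported in $W_n$.
\end{lem}

\begin{proof}
We work over one $W_n$. In setting (II), take $\CC^{\bar Y_n}$ with its standard basis.

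In setting (I), fix $w\in W_n$, with stabiliser $H$. The permutation representation on the finite $H$-set $F_w$ embeds in a multiple of the regular representation. So, by (K4), there are a $\Gamma$-vector bundle $E'$ and an $H$-equivariant linearly independent family $(e_u)_{u\in F_w}$ in $E'_w$. The orbit $\Gamma w$ is closed and discrete. For $u\in F_w$, choose a compactly supported section $t_u$ with $t_u(w)=e_u/|H|$ which vanishes on $\Gamma w\setminus\{w\}$. Put $t_u=0$ for the other $u\in Y_n$. Then
\[
s'_u=\sum_{\gamma\in\Gamma}\gamma(t_{\gamma^{-1}u})
\]
is a finite sum. The family $(s'_u)$ is equivariant, and $s'_u(w)=e_u$ for $u\in F_w$. The required independence therefore holds on an invariant open neighbourhood of $w$. Finitely many such neighbourhoods cover $W_n$. Take the direct sum of the corresponding bundles and sections. An invariant Hermitian metric exists by properness.
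\end{proof}

The rank of $E$ over $W_n$ may grow with $n$. The constant $S$ in the next lemma does not depend on $n$.

\begin{lem}\label{lem:metric}
Suppose that $\bar X$ contains no expander, and let $r,\varepsilon>0$. There are a constant $S$ and positive operators $\theta_e$ on $E_w$, depending continuously and equivariantly on $e\in E_w\subseteq E$, such that for all $u,u'\in F_w$:
\begin{enumerate}
\item $|\theta_e(s_u(w)-s_{u'}(w))|\leq2\varepsilon$ if $d(u,u')\leq r$;
\item $|\theta_e(e-s_u(w))|^2+|\theta_e(e-s_{u'}(w))|^2>2$ if $d(u,u')>S$.
\end{enumerate}
Moreover, over each $W_n$ the operators $\theta_e$ are bounded below by a constant $c_n>0$.
\end{lem}

\begin{proof}
Take $S$ from Proposition \ref{prop:centre}, applied to $\bar X$ with Lipschitz constant $\varepsilon/(2r)$. For $e\in E_w$, we seek a positive semidefinite Hermitian form $g$ on $E_w$ such that, for $u,u'\in F_w$,
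\begin{equation}\label{eq:forms}
\begin{aligned}
g(s_u(w)-s_{u'}(w))&<\varepsilon^2&&\text{if }d(u,u')\leq r,\\
g(e-s_u(w))+g(e-s_{u'}(w))&>2&&\text{if }d(u,u')>S.
\end{aligned}
\end{equation}
We take $g=|\ell|^2$ for a linear functional $\ell$. Suppose first that $e=\sum_{u\in F_w}\mu(u)s_u(w)$ with $\mu(1)=1$. Let $v$ be given by Proposition \ref{prop:centre}. By linear independence, we can choose $\ell$ with $\ell(s_u(w))=v(u)$. Then $\ell(e)=0$, and \eqref{eq:forms} holds. If $e$ is outside the complex affine span of the $s_u(w)$, choose $\ell$ with $\ell(e-s_u(w))=2$ for all $u\in F_w$. Again \eqref{eq:forms} holds.

There are finitely many inequalities in \eqref{eq:forms}, they are strict, and $F_{w'}\subseteq F_w$ near $w$. So in a local trivialisation the same form works near $e$. The inequalities are also preserved by convex combinations. A partition of unity on $E$ therefore gives a continuous field $(g_e)$ satisfying them everywhere. In setting (I), we make it invariant by averaging its translates against a cut-off function for the proper action on $W$. In setting (II), the action on $E$ is trivial.

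The $s_u$ with $u\in\bar Y_n$ form finitely many orbits of compactly supported sections. Choose $c_n>0$ with $c_n|s_u|\leq\varepsilon/2$ for all of them. Over $W_n$, let $\theta_e$ be the positive operator with $|\theta_e\xi|^2=g_e(\xi)+c_n^2|\xi|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bott}]
Choose $r>0$ with $a_{xy}=0$ for $d(x,y)>r$. Then choose $\varepsilon>0$ with
\begin{equation}\label{eq:eps}
4\varepsilon N_r\|a\|\,\|(1+a)^{-1}\|<1.
\end{equation}
Take $E$, $s_u$, $\theta_e$ and $S$ from the two lemmas. For $e\in E_w$ and $u\in\bar Y$, put
\[
b_u^\tau(e)=\begin{cases}(1-\tau)e+\tau\theta_ee,&0\leq\tau\leq1,\\ \theta_e\big(e-(\tau-1)s_u(w)\big),&1\leq\tau\leq2,\end{cases}
\qquad q_u^\tau(e)=q(b_u^\tau(e)).
\]
Over each $W_n$ we have $q_u^\tau(e)=q_\infty$ for all $\tau$ once $|e|$ is large. Hence $q_u=(q_u^\tau)_\tau$ extends continuously to $[0,2]\times E^+$, and it is a multiplier of $C([0,2],A_E)$. The family $(q_u)$ is equivariant. So the diagonal matrix $\mathbf q=(q_{\bar x})_{x\in Y}$ is a projection in the multiplier algebra of $\cO(Y;C([0,2],A_E))$.

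Regard $a$ as an element of this algebra, through the map $A\to A_E$ given by tensoring with $1$. Its entries commute with every $q_u$, so
\[
[\mathbf q,a]_{xy}=a_{xy}(q_{\bar x}-q_{\bar y}).
\]
The entry $a_{xy}$ is supported over points $w$ with $\bar x,\bar y\in F_w$. Lemma \ref{lem:metric}(1), \eqref{eq:lip} and \eqref{eq:schur} give $\|[\mathbf q,a]\|\leq4\varepsilon N_r\|a\|$. This commutator has the same norm as the off-diagonal part of $1+a$ with respect to $\mathbf q$. By \eqref{eq:eps}, the diagonal part is invertible, and hence so is $1+\mathbf qa\mathbf q$. At $\tau=0$ this element is $1+\beta(a)$. Let $1+a'$ be its value at $\tau=2$. Homotopy invariance (Proposition \ref{prop:KK}) gives
\begin{equation}\label{eq:homotopy}
[1+a']=\beta_*[1+a]\quad\text{in }K_1(\cO(Y;A_E)).
\end{equation}
No equicontinuity in $\tau$ is needed here.

Define continuous functions on $E^+$ by
\[
\varphi_u(e)=f_u(w)\max\{0,1-|b_u^2(e)|\}\qquad(e\in E_w,\ u\in\bar Y),
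\]
with value zero at infinity, and put $\varphi_u=0$ for $u\notin\bar Y$. By Lemma \ref{lem:metric}(2), they satisfy \eqref{eq:disjoint}. Let $\cJ\subseteq\cO(Y;A_E)$ be their twisted algebra. The $(x,y)$-entry of $a'-\beta_\infty(a)$ is
\[
a_{xy}(q^\tau_{\bar x}-q_\infty)q^\tau_{\bar y}+a_{xy}q_\infty(q^\tau_{\bar y}-q_\infty),\qquad\text{with }\tau=2.
\]
The first term lies in $\cC\otimes A_E(\{\varphi_{\bar x}>0\})$, and the second in $\cC\otimes A_E(\{\varphi_{\bar y}>0\})$. Therefore
\[
(1+a')(1+\beta_\infty(a))^{-1}\in1+\cJ.
\]
By Proposition \ref{prop:twisted}, this invertible has class zero. Together with \eqref{eq:homotopy}, this gives $(\beta_*-(\beta_\infty)_*)[1+a]=0$. By (K5) and Proposition \ref{prop:KK}, the map $\beta_*-(\beta_\infty)_*$ is injective. Hence $[1+a]=0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:bcc}}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:bcc}]
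The hypotheses put us in setting (I) or (II), respectively, and say that $\bar X$ contains no expander. Propositions \ref{prop:bott} and \ref{prop:reduction} give $K_*(\cO(X;\CC))=0$. Now apply Lemma \ref{lem:obstruction}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:ce} and \ref{cor:groups}]
In each case $X$ contains no expander, so Theorem \ref{thm:main} applies. For Corollary \ref{cor:ce}(1), this is the remark after Definition \ref{defn:expander}. For Corollary \ref{cor:ce}(2), combine that remark with Lemma \ref{lem:fibre}(2). For Corollary \ref{cor:groups}, use Proposition \ref{prop:groups}.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

We hide the bundle of finite groups of Higson, Lafforgue and Skandalis \cite{HLS02} in the orbits of one action. The resulting projection is detected by traces, as in Higson's argument for expanders (see \cite{WY12}).

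Let $p_n$ be the $n$-th odd prime, and put $G_n=SL_2(\ZZ/p_n)$. The matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a subgroup $\mathbb F$ of finite index in $SL_2(\ZZ)$. Let $S_n\subseteq G_n$ consist of their images and the inverses of these. By Selberg's theorem, the Cayley graphs of $(G_n,S_n)$ are connected and have a uniform spectral gap \cite[Chapter 4]{Lub94}.

Let $\Gamma=\bigoplus_{m\geq1}G_m$ act by left translation on $X=\bigsqcup_{n\geq1}X_n$, where $X_n=\Gamma\times\{n\}$. Give $X$ the path metric of the weighted graph that joins $(\gamma,n)$ to:
\begin{itemize}
\item $(\gamma s,n)$, for $s\in S_n$, by an edge of length $1$;
\item $(\gamma g,n)$, for $1\neq g\in G_m$ and any $m$, by an edge of length $m$;
\item $(\gamma,n+1)$, by an edge of length $2n+1$.
\end{itemize}
For each $r$, the number of edges of length at most $r$ at a vertex is uniformly bounded. So $X$ is a free $\Gamma$-space, and its quotient is isometric to $\{n^2:n\geq1\}$. The edges of the second kind give (D1) for $\cD=\{(1,n):n\geq1\}$.

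Use the module $\ell^2(X)\otimes\ell^2(\NN)$, so that $C^*(X_n)^\Gamma\cong C_r^*(\Gamma)\otimes\K$. The distance from $X_n$ to its complement tends to infinity. Compression to the levels therefore defines a homomorphism
\[
C^*(X)^\Gamma\longrightarrow\prod_n\big(C_r^*(\Gamma)\otimes\K\big)\Big/\bigoplus_n\big(C_r^*(\Gamma)\otimes\K\big).
\]
Applying the canonical trace in each coordinate gives $\tau:K_0(C^*(X)^\Gamma)\to\prod_n\RR/\bigoplus_n\RR$.

Let $\rho$ be the right regular representation, and $e$ a rank one projection. The operator $\bigoplus_n\frac14\sum_{s\in S_n}\rho(s)\otimes e$ lies in $C^*(X)^\Gamma$, and $1$ is isolated in its spectrum. The corresponding spectral projection is
\[
P=\bigoplus_n\frac1{|G_n|}\sum_{g\in G_n}\rho(g)\otimes e,\qquad\text{and}\qquad\tau[P]=\big(1/|G_n|\big)_n.
\]
We show that $[P]$ is not an index.

Let $\xi\in K_0^\Gamma(P_r(X))$ for an integer $r\geq1$. Put $H=\prod_{m\leq r}G_m$, and $L_n=H\times G_n$ for $n>r$. For such $n$, every point within distance $r$ of $(\gamma,n)$ has the form $(\gamma hg,n)$, with $h\in H$ and with $g\in G_n$ of word length at most $r$. So $P_r(X_n)$ is a union of components of $P_r(X)$. It equals $\Gamma\times_{L_n}Q_n$, where $Q_n$ is the finite subcomplex spanned by $L_n\times\{n\}$.

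We claim that $G_n$ acts freely on $Q_n$ once the ball of radius $2r$ in $\mathbb F$ injects into $G_n$, which happens for all large $n$. Suppose that a non-trivial element preserves a simplex. Then all powers of some conjugate $g$ of it have length at most $r$. Lift $g$ to $\tilde g\in\mathbb F$ of length at most $r$. By induction and the injectivity, every positive power of $\tilde g$ has length at most $r$. This is impossible in a free group.

The restriction of $\xi$ to level $n$ is a class in $K_0^\Gamma(P_r(X_n))\cong K_0^{L_n}(Q_n)$. Its index is induced from a virtual representation $V_n$ of $L_n$, and has trace $\dim V_n/|L_n|$. For large $n$, the claim and Atiyah's index theorem for coverings \cite{Ati76} show that $|G_n|$ divides $\dim V_n$. Now $\xi$ can be represented by a cycle that is block diagonal over the components of $P_r(X)$. Hence $\tau(\Ind^\Gamma\xi)$ is represented by a sequence in $|H|^{-1}\ZZ$. Such a sequence cannot eventually equal $1/|G_n|$, so $\Ind^\Gamma\xi\neq[P]$. \qed

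\appendix

\section{Proof of Proposition \ref{prop:groups}}\label{sec:app}

For free groups the proposition also follows from Ozawa's uniform exactness \cite{Oza26}. The argument below is direct.

If $N$ is normal in $\Gamma$, then $X/N$ is a $\Gamma/N$-space with quotient $X/\Gamma$. By induction on the length of the series, we may assume that $\Gamma$ is abelian or lies in a hyperbolic group. By Lemma \ref{lem:fibre}(2), it suffices to rule out an expander $(A_n)$ with $A_n\subseteq\Gamma x_n$. Below, all constants are independent of $n$. We call subsets of $A_n$ \emph{large} if their proportion is bounded below for large $n$.

We use the following observation. Suppose that, for each $R$, the number of points that can be reached from a given point of $C_n$ by $t$ steps of length at most $R$ within $C_n$ is bounded by a polynomial in $t$. Then $\{C_n\}$ contains no expander, since balls in an expander grow exponentially.

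If $\Gamma$ is abelian, such steps are translations by at most $N_R$ elements of the abelian group $\Gamma/\Gamma_{x_n}$. They reach at most $(t+1)^{N_R}$ points, and we are done.

Now let $\Gamma$ lie in a hyperbolic group $G$, with word metric $d_G$. Its Gromov products satisfy $(a|c)_m\geq\min\{(a|b)_m,(b|c)_m\}-\delta$ for some $\delta$. Finite subgroups of $G$ have bounded order. So for each $L$, the sets
\[
\Sigma_n(L)=\{g\in\Gamma:d(x_n,gx_n)\leq L\}
\]
have bounded size. Choosing one lift of each point, we regard $A_n$ as a subset of $\Gamma$. Two points $a,a'$ are then within distance $L$ in $X$ exactly when $a^{-1}a'\in\Sigma_n(L)$.

Let $m\in G$ minimise $\sum_{a\in A_n}d_G(m,a)$, and fix an integer $D>4\delta$. By the pigeonhole principle, there is a $y$ with $d_G(m,y)=2D$ such that $B=\{a\in A_n:(a|y)_m=2D\}$ is large. Let $m'$ be the midpoint of a geodesic from $m$ to $y$, and put $B'=\{a\in A_n:(a|y)_m<D\}$. If $a\in A_n\setminus B'$, then $(a|m')_m\geq D-\delta$, and so $d_G(m',a)\leq d_G(m,a)-D/2$. For $a\in B'$ the distance increases by at most $D$. The minimality of $m$ thus gives $|B'|\geq|A_n|/3$.

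For $a\in B$ and $a'\in B'$ we have $(a|a')_m<D+\delta$. So every geodesic from $a$ to $a'$ has a vertex within a constant distance $\kappa$ of $m$. By (C), there is an $L$ such that at least half of $B$ is within distance $L$ of $B'$ in $X$. Hence $C_n=\{a\in B:as\in B'\}$ is large for some $s\in\Sigma_n(L)$.

Fix a geodesic from $1$ to $s$. For $a\in C_n$, the point $a^{-1}m$ is within $\kappa$ of a vertex of this geodesic; let $j(a)\in\ZZ$ be the parameter of such a vertex. The fibres of $j$ have bounded size. Also, $|j(a)-j(b)|$ differs from $d_G(a^{-1}m,b^{-1}m)$ by at most $2\kappa$, and the latter is unchanged when $a,b$ are replaced by $ag,bg$. Thus
\[
\big|\,|j(ag)-j(bg)|-|j(a)-j(b)|\,\big|\leq4\kappa\quad\text{whenever }a,b,ag,bg\in C_n.
\]
Fix one such $b$ for each $g\in\Sigma_n(R)$ that admits one. We see that a step of length at most $R$ within $C_n$ changes $j$ to $\pm j+c$, where $c$ belongs to a set of integers of size at most some constant $k$. So $t$ steps reach at most $2(2t+1)^k$ values of $j$. By the observation above, $\{C_n\}$ contains no expander. This contradicts Lemma \ref{lem:fibre}(1). \qed

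\begin{thebibliography}{99}

\bibitem{AT19} G.~Arzhantseva and R.~Tessera. Admitting a coarse embedding is not preserved under group extensions. \emph{Int. Math. Res. Not.}, 2019(20):6480--6498, 2019.

\bibitem{Ati76} M.~F.~Atiyah. Elliptic operators, discrete groups and von Neumann algebras. \emph{Ast\'erisque}, 32--33:43--72, 1976.

\bibitem{CEO04} J.~Chabert, S.~Echterhoff and H.~Oyono-Oyono. Going-down functors, the K\"unneth formula, and the Baum-Connes conjecture. \emph{Geom. Funct. Anal.}, 14:491--528, 2004.

\bibitem{CGM93} A.~Connes, M.~Gromov and H.~Moscovici. Group cohomology with Lipschitz control and higher signatures. \emph{Geom. Funct. Anal.}, 3:1--78, 1993.

\bibitem{DFW21} J.~Deng, B.~Fu and Q.~Wang. The equivariant coarse Baum-Connes conjecture for metric spaces with proper group actions. arXiv:2109.11643, 2021.

\bibitem{DG24} J.~Deng and L.~Guo. Twisted Roe algebras and their $K$-theory. arXiv:2409.16556, 2024.

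\bibitem{FW16} B.~Fu and X.~Wang. The equivariant coarse Baum-Connes conjecture for spaces which admit an equivariant coarse embedding into Hilbert space. \emph{J. Funct. Anal.}, 271:799--832, 2016.

\bibitem{FWY20} B.~Fu, X.~Wang and G.~Yu. The equivariant coarse Novikov conjecture and coarse embedding. \emph{Comm. Math. Phys.}, 380:245--272, 2020.

\bibitem{FZ22} B.~Fu and J.~Zhang. The equivariant coarse Baum-Connes conjecture for actions by a-T-menable groups. arXiv:2204.13313, 2022.

\bibitem{Guo26} L.~Guo. A groupoid approach to the equivariant coarse Baum-Connes conjecture. arXiv:2604.25595, 2026.

\bibitem{Hig88} N.~Higson. Algebraic $K$-theory of stable $C^*$-algebras. \emph{Adv. Math.}, 67:1--140, 1988.

\bibitem{HK01} N.~Higson and G.~Kasparov. $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space. \emph{Invent. Math.}, 144:23--74, 2001.

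\bibitem{HLS02} N.~Higson, V.~Lafforgue and G.~Skandalis. Counterexamples to the Baum-Connes conjecture. \emph{Geom. Funct. Anal.}, 12:330--354, 2002.

\bibitem{Hum17} D.~Hume. A continuum of expanders. \emph{Fund. Math.}, 238:143--152, 2017.

\bibitem{Kas81} G.~Kasparov. The operator $K$-functor and extensions of $C^*$-algebras. \emph{Math. USSR Izv.}, 16:513--572, 1981.

\bibitem{Laf12} V.~Lafforgue. La conjecture de Baum-Connes \`a coefficients pour les groupes hyperboliques. \emph{J. Noncommut. Geom.}, 6:1--197, 2012.

\bibitem{LG99} P.-Y.~Le~Gall. Th\'eorie de Kasparov \'equivariante et groupo\"ides. I. \emph{$K$-Theory}, 16:361--390, 1999.

\bibitem{Lub94} A.~Lubotzky. \emph{Discrete groups, expanding graphs and invariant measures}. Birkh\"auser, 1994.

\bibitem{LO01} W.~L\"uck and B.~Oliver. The completion theorem in $K$-theory for proper actions of a discrete group. \emph{Topology}, 40:585--616, 2001.

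\bibitem{Mey00} R.~Meyer. Equivariant Kasparov theory and generalized homomorphisms. \emph{$K$-Theory}, 21:201--228, 2000.

\bibitem{MN06} R.~Meyer and R.~Nest. The Baum-Connes conjecture via localisation of categories. \emph{Topology}, 45:209--259, 2006.

\bibitem{OY15} H.~Oyono-Oyono and G.~Yu. On quantitative operator $K$-theory. \emph{Ann. Inst. Fourier}, 65:605--674, 2015.

\bibitem{Oza26} N.~Ozawa. Uniform amenability at infinity. arXiv:2604.22412, 2026.

\bibitem{Roe96} J.~Roe. \emph{Index theory, coarse geometry, and topology of manifolds}. CBMS Regional Conference Series 90, American Mathematical Society, 1996.

\bibitem{WZ26} Q.~Wang and C.~Zhang. An equivariant coarse Green-Julg theorem for proper actions. arXiv:2611.13924, 2026.

\bibitem{WY12} R.~Willett and G.~Yu. Higher index theory for certain expanders and Gromov monster groups, I. \emph{Adv. Math.}, 229:1380--1416, 2012.

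\bibitem{WY20} R.~Willett and G.~Yu. \emph{Higher index theory}. Cambridge University Press, 2020.

\bibitem{Yu97} G.~Yu. Localization algebras and the coarse Baum-Connes conjecture. \emph{$K$-Theory}, 11:307--318, 1997.

\bibitem{Yu00} G.~Yu. The coarse Baum-Connes conjecture for spaces which admit a uniform embedding into Hilbert space. \emph{Invent. Math.}, 139:201--240, 2000.

\end{thebibliography}

\end{document}
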